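\documentclass[10pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thmintro}{Theorem}
\newtheorem{corintro}{Corollary}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{fact}[thm]{Fact}

\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cS}{\mathcal S}
\newcommand{\Y}[1]{\stackrel{Y_{#1}}{\sim}}
\DeclareMathOperator{\ks}{ks}
\DeclareMathOperator{\Arf}{Arf}

\begin{document}

\title{Finite type invariants and surgery numbers of $3$-manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Casson--Walker and Rokhlin invariants can both show that a $3$-manifold is not a surgery on a knot. We determine how much further finite type invariants can go in bounding the number of components of a surgery link.
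First, a closed oriented $3$-manifold whose first homology needs $r$ generators is, for every $n$, $Y_n$-equivalent to a Dehn surgery on at most $r+1$ components. For $r\ge 2$, its $Y_2$-equivalence class decides whether $r$ components suffice.
Second, for integral surgeries we characterize the linking matrices that finite type invariants allow.
Third, in the case $r=1$ we show that new obstructions appear in arbitrarily high degree.
\end{abstract}

\maketitle

\section{Introduction}

Every closed oriented $3$-manifold $M$ is obtained by Dehn surgery on a link in $S^3$. The least number of components of such a link is the \emph{Dehn surgery number} $S_D(M)$. Allowing only integer coefficients gives the \emph{surgery number} $S(M)$ \cite{Auckly}. Both are at least the \emph{rank} of $H_1(M;\Z)$, by which we mean its minimal number of generators. Improving on this bound is an old and difficult problem \cite[Problem~3.102]{Kirby}. Homology spheres with $S_D\ge 2$ were found in \cite{GL,Auckly,HKL}, but the first ones with $S_D>2$ appeared only in 2026, in work of Daemi, Liu and Miller Eismeier based on instanton homology:

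\begin{thm}\label{thm:DLM} \cite{DLM}
The connected sum of $j$ copies of the Poincar\'e sphere $P$ has Dehn surgery number $j$.
\end{thm}

Finite type invariants, which are combinatorially computable, also give lower bounds. Boyer and Lines used the Casson--Walker invariant to find homology lens spaces that are not surgeries on knots \cite{BL}. Hedden, Kim, Mark and Park used the Rokhlin invariant to find such examples with first homology $\Z$ \cite{HKMP}. Ito derived further constraints on knot surgeries from higher terms of the LMO invariant \cite{Ito}.

How large a lower bound can one obtain by using finite type invariants of all degrees? This is an instance of Lin's question on which topological properties are constrained by these invariants \cite[Question~2]{Lin}. To our knowledge it was open even for homology spheres. The closest result we know is due to Kuriya, Le and Ohtsuki, who showed that multiplicative finite type invariants of rational homology spheres are determined by their values on knot surgeries \cite[\S~5.2]{KLO}. That result gives no bound on the number of components.

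We formulate the question using the $Y_n$-equivalence of Goussarov and Habiro \cite{Goussarov,Habiro}, which preserves all finite type invariants of degree $<n$, with any coefficients. Set
$$ S_D^{(n)}(M)=\min\{S_D(N)\ ;\ N\Y{n}M\},\qquad S^{(n)}(M)=\min\{S(N)\ ;\ N\Y{n}M\}. $$
These numbers are nondecreasing in $n$, and no lower bound for $S_D(M)$, respectively $S(M)$, derived from invariants of degree $<n$ can exceed them. Our answer is divided into three parts.

\subsection{Dehn surgery numbers}

The main result is that finite type invariants improve the homological bound by at most one.

\begin{thmintro}\label{thm:dehn}
Let $M$ be a closed oriented $3$-manifold, and let $r$ be the rank of $H_1(M;\Z)$.
\begin{enumerate}
\item For all $n\ge 1$ we have $r\le S_D^{(n)}(M)\le r+1$.
\item If $r\ge 2$, then $S_D^{(n)}(M)=S_D^{(2)}(M)$ for all $n\ge 2$.
\item If $r\ge 2$ and $\dim H_1(M;\F_2)<r$, then $S_D^{(n)}(M)=r$ for all $n\ge 1$.
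\end{enumerate}
\end{thmintro}

By a theorem of Massuyeau \cite{MasY2}, the $Y_2$-equivalence class of $M$ is determined by classical data: homology, spin structures, linking form, cohomology rings and Rokhlin function. So for $r\ge 2$, finite type invariants add nothing to these data. For $r=0$, the proof gives the following.

\begin{corintro}\label{cor:zhs}
Let $M$ be an integral homology sphere, let $n\ge 1$ and let $\varepsilon=\pm1$. There is a knot in $S^3$ whose $\varepsilon$-surgery is $Y_n$-equivalent to $M$.
\end{corintro}

\begin{rem}
The value $r+1$ is attained for every $r$ and every $n\ge 2$, by the Rokhlin invariant argument of \cite{HKMP}. Indeed, if surgery on an $r$-component link in $S^3$ has first homology $\Z^r$, then all coefficients and linking numbers vanish, so some spin structure has Rokhlin invariant $0$. On the other hand, all spin structures on $P\#(\#^r S^1\times S^2)$ have Rokhlin invariant $8\in \Z/16$.
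\end{rem}

\begin{rem}
Each $Y_n$-equivalence class of homology spheres also contains manifolds with arbitrarily large $S_D$. Since these classes form a group, Corollary~\ref{cor:zhs} gives, for each $j$, a representative of the form $S^3_{1}(K)\#(\#^jP)$. It is shown in \cite{DLM} that Fr\o yshov's invariant satisfies $|q_3|\le S_D$ and $q_3(N\#P)=q_3(N)+1$. Hence this representative has $S_D\ge j-1$.
\end{rem}

The method is taken from work of Meilhan, Ogita and Yasuhara on unknotting numbers \cite{MOY}, which extends a theorem of Ohyama, Taniyama and Yamada \cite{OTY}. They fix a small \emph{reservoir} of claspers. Then, degree by degree, they replace each error term by claspers which acquire a trivial leaf once the reservoir is deleted. Here the reservoir is a surgery link for $M$ in an arbitrary homology sphere $\Sigma$. A clasper with a leaf parallel to a surgery slope acquires a trivial leaf once the surgery is performed, so it changes $\Sigma$ without changing $M$. We show that, for suitable slopes, such claspers suffice to make $\Sigma$ $Y_n$-equivalent to $S^3$.

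\subsection{Integral surgeries}

For integral surgeries we can prescribe the whole linking matrix. The following is proved in Section~\ref{sec:integral}.

\begin{thmintro}\label{thm:integral}
Let $M$ be a closed oriented $3$-manifold, and let $A$ be a symmetric integer matrix of size at least $1$. The following are equivalent.
\begin{enumerate}
\item For every $n$, $M$ is $Y_n$-equivalent to a surgery on a framed link in $S^3$ with linking matrix $A$.
\item The same holds for $n=2$.
\item $M$ bounds a compact, oriented, simply connected topological $4$-manifold with intersection form $A$ and vanishing Kirby--Siebenmann invariant.
\end{enumerate}
\end{thmintro}

\begin{corintro}
If $M$ is not an integral homology sphere and $n\ge 2$, then $S^{(n)}(M)$ is the least second Betti number of a compact, simply connected topological $4$-manifold with boundary $M$ and vanishing Kirby--Siebenmann invariant.
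\end{corintro}

\subsection{Cyclic first homology}

The hypothesis $r\ge 2$ in Theorem~\ref{thm:dehn}\,(2) is necessary. In fact, for $r=1$ there is no fixed degree at which the sequence $S_D^{(n)}$ stabilizes.

\begin{thmintro}\label{thm:cyclic}
For every $k\ge 1$ there is a closed oriented $3$-manifold $M$ with $H_1(M;\Z)=\Z/24$ such that $S_D^{(k)}(M)=1$, and $S_D^{(n)}(M)=2$ for all sufficiently large $n$.
\end{thmintro}

The proof is in Section~\ref{sec:cyclic}. We do not give a closed criterion for deciding between the values $1$ and $2$ when $r=1$; Theorem~\ref{thm:cyclic} shows that no criterion of bounded degree exists.
\medskip

\noindent\textbf{AI Statement.} This paper was written by an AI system.

\section{Preliminaries: claspers and surgery presentations}\label{sec:prelim}

All $3$-manifolds are compact, connected and oriented, and $\cong$ denotes orientation-preserving diffeomorphism. A \emph{homology sphere} is an integral one.

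\subsection{Claspers and $Y_k$-equivalence}

\begin{defi}
A \emph{shape} of degree $k\ge 1$ is an oriented surface $F$ obtained by thickening a tree with $k$ trivalent and $k+2$ univalent vertices. Trivalent vertices become disks (\emph{nodes}), edges become bands, and univalent vertices become annuli (\emph{leaves}). We number the leaves, and orient the core of each leaf like the boundary circle to which its edge is attached.

A \emph{$Y_k$-tree} of shape $F$ in a $3$-manifold $M$ is an embedding of $F$ in the interior of $M$. A \emph{forest} is a finite disjoint union of trees.
\end{defi}

A tree $T$ of shape $F$ extends to an orientation-preserving embedding of the handlebody $H_F=F\times[-1,1]$. The manifold $M_T$ is obtained by surgery on a certain framed link in $H_F$, which depends only on $F$ \cite{Habiro,GGP}. The \emph{$Y_k$-equivalence}, denoted by $\Y{k}$, is generated by surgeries along $Y_k$-trees and by $\cong$. It becomes finer as $k$ grows.

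We use the following standard results; see \cite{Habiro,GGP,Matveev,MasY2} or the survey \cite{MasSurvey}.

\begin{lem}\label{lem:basic}
Let $M$ and $N$ be closed $3$-manifolds.
\begin{enumerate}
\item If $N\Y{k}M$, then $N\cong M_G$ for a forest $G$ of trees of degree $\ge k$.
\item We have $N\Y{1}M$ if and only if $M$ and $N$ have isomorphic first homology groups and linking forms.
\item Surgery along a tree in a homology sphere preserves the linking numbers of curves disjoint from the tree.
\item The set of Rokhlin invariants $R(M,s)\in\Z/16$, where $s$ runs over the spin structures of $M$, is a $Y_2$-equivalence invariant. Two homology spheres are $Y_2$-equivalent if and only if they have the same Rokhlin invariant.
\end{enumerate}
\end{lem}

For a homology sphere $\Sigma$ we write $\rho(\Sigma)=R(\Sigma)/8\in\Z/2$. The $Y_{k+1}$-equivalence classes $[\Sigma]$ of homology spheres form an abelian group $\cG_{k+1}$ under connected sum \cite{Goussarov,Habiro}. Let $\cS_k\subset\cG_{k+1}$ be the subgroup of classes that are $Y_k$-equivalent to $S^3$. By Lemma~\ref{lem:basic}, $\rho$ identifies $\cS_1=\cG_2$ with $\Z/2$.

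\subsection{Calculus of claspers}

We regard each leaf as a framed knot. To \emph{split} the $i$th leaf of a shape $F$, replace it by a disk with two holes, attached to the edge along its outer boundary. An embedding of the resulting surface contains three trees $T$, $T'$, $T''$ of shape $F$. Their $i$th leaves go around both holes, the first hole and the second hole, respectively.

\begin{lem}\label{lem:calculus}
Let $T$ be a $Y_k$-tree in a $3$-manifold $M$.
\begin{enumerate}
\item Suppose that a leaf of $T$ bounds a disk whose interior misses $T$. If the leaf is $0$-framed with respect to this disk (a \emph{trivial leaf}), then $M_T\cong M$. If $k\ge 2$, then $M_T\Y{k+1}M$ whatever the framing.
\item Let $G$ be a forest disjoint from $T$. Passing an edge or a leaf of $T$ through an edge or a leaf of $G$ preserves the $Y_{k+1}$-equivalence class of $M_{T\cup G}$.
\item If $T'$ and $T''$ are obtained by splitting a leaf of $T$, and are pushed off each other, then $M_T\Y{k+1}M_{T'\cup T''}$.
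\end{enumerate}
\end{lem}

For (1) and (2), see \cite[\S~3.1, Lem.~3.3 and Lem.~2.6]{Meilhan}. Assertion (3) is the usual consequence of Habiro's zip construction; see \cite{Habiro,GGP} and \cite[App.~E]{OhtsukiBook}.

\subsection{Surgery presentations}

\begin{defi}
A \emph{presentation} of a closed $3$-manifold $M$ is a pair $(\Sigma,L)$, where $\Sigma$ is a homology sphere and $L=L_1\cup\dots\cup L_m$ is an oriented link in $\Sigma$ with surgery coefficients $p_i/q_i$, such that the result $\Sigma_L$ of the surgery satisfies $\Sigma_L\cong M$. Here $p_i$ and $q_i$ are coprime, and $q_i=0$ is allowed.

Two such pairs are \emph{similar} if they have the same coefficients and the same linking numbers $l_{ij}$.
\end{defi}

Thus the $i$th surgery slope is $p_i\mu_i+q_i\lambda_i$, where $\mu_i$ and $\lambda_i$ are the meridian and the preferred longitude of $L_i$. The group $H_1(M;\Z)$ is presented by the matrix with diagonal entries $p_i$ and off-diagonal entries $q_il_{ij}$.

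\begin{lem}\label{lem:transfer}
Let $(\Sigma,L)$ be a presentation of $M$.
\begin{enumerate}
\item If $\Sigma'\Y{k}\Sigma$, then there is a similar pair $(\Sigma',L')$ with $\Sigma'_{L'}\Y{k}M$.
\item If $M'\Y{k}M$, then $M'$ has a similar presentation $(\Sigma',L')$ with $\Sigma'\Y{k}\Sigma$.
\end{enumerate}
\end{lem}

\begin{proof}
Lemma~\ref{lem:basic}\,(1) gives a forest $G$ in $\Sigma$, respectively in $M$. A forest retracts onto a graph, so we can isotope $G$ into the exterior of $L$, which is contained in both $\Sigma$ and $M$. Then $(\Sigma_G,L)$ is a presentation of $M_G$. It is similar to $(\Sigma,L)$ by Lemma~\ref{lem:basic}\,(3).
\end{proof}

The next lemma is the main tool of the paper. In contrast with Lemma~\ref{lem:transfer}, it changes $\Sigma$ while keeping $M$ fixed. It is proved in Appendix~\ref{sec:A}.

\begin{lem}\label{lem:key}
Let $(\Sigma,L)$ be a presentation of $M$, and let $p/q$ be the coefficient of a component of $L$. Suppose that $k\ge 2$, or that $k=1$ and $pq$ is odd. Then for every $x\in \cS_k$, the manifold $M$ has a similar presentation $(\Sigma',L')$ such that
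$$[\Sigma']=[\Sigma]+qx\quad\text{in }\cG_{k+1}.$$
\end{lem}

\begin{rem}\label{rem:odd}
Taking $k=1$, we see that a presentation of $M$ with some $p_iq_i$ odd is similar to a presentation of $M$ with $\rho=0$.
\end{rem}

\section{The rational case: proof of Theorem \ref{thm:dehn}}\label{sec:rational}

\subsection{Trivializing the ambient homology sphere}

\begin{prop}\label{prop:main}
Let $(\Sigma,L)$ be a presentation of $M$ with $m\ge 1$ components and $\gcd(q_1,\dots,q_m)=1$. Suppose that $\rho(\Sigma)=0$ or that some $p_iq_i$ is odd. Then for every $n$ there is a similar pair $(S^3,L')$ with $S^3_{L'}\Y{n}M$.
\end{prop}

\begin{proof}
We claim that for all $k\ge 2$, the manifold $M$ has a similar presentation in a homology sphere $\Sigma_k\Y{k}S^3$. The case $k=2$ follows from Remark~\ref{rem:odd} and Lemma~\ref{lem:basic}\,(4).

Suppose that $\Sigma_k$ has been constructed, so that $[\Sigma_k]\in\cS_k$. Choose integers $c_i$ with $\sum_i c_iq_i=1$. Apply Lemma~\ref{lem:key} to each component in turn, taking $x=-c_i[\Sigma_k]$ for the $i$th one. This gives a similar presentation of $M$ in a homology sphere $\Sigma_{k+1}$ with
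$$[\Sigma_{k+1}]=[\Sigma_k]-\sum_i c_iq_i[\Sigma_k]=0\quad\text{in }\cG_{k+1}.$$
The claim follows by induction. Lemma~\ref{lem:transfer}\,(1), with $\Sigma'=S^3$, now gives the result.
\end{proof}

Corollary~\ref{cor:zhs} is the case where $\Sigma=M$ and $L$ is an $\varepsilon$-framed unknot in a ball.

\subsection{Choosing a presentation}

We need two elementary lemmas.

\begin{lem}\label{lem:rank}
If $H_1(M;\Z)$ can be generated by $r\ge 1$ elements, then $M$ has a presentation with $r$ components.
\end{lem}

\begin{proof}
It is enough to turn $M$ into a homology sphere by $r$ successive Dehn surgeries on knots. Each knot can be pushed off the previous solid tori, and the cores of these solid tori then form the required link.

Write $H_1(M;\Z)=\bigoplus_{i=1}^r\Z/d_i$ with $d_i\ge 0$ and $d_1|\cdots|d_r$. Let $J$ be a knot representing a generator of the last summand, and let $X$ be its exterior. For each prime $\ell$ there is an exact sequence
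$$H_2(M;\F_\ell)\longrightarrow \F_\ell\longrightarrow H_1(X;\F_\ell)\longrightarrow H_1(M;\F_\ell)\longrightarrow 0,$$
whose first map is intersection with $J$. If $H_1(M;\F_\ell)\ne 0$, then $[J]$ is nonzero in this group. The first map is then onto by duality, so $H_1(X;\F_\ell)\cong H_1(M;\F_\ell)$. If $H_1(M;\F_\ell)=0$, then $\dim H_1(X;\F_\ell)\le 1$.

Suppose that $r\ge 2$, and let $M'$ be the filling of $X$ along any longitude of $J$. In the first case $H_1(M';\F_\ell)\cong H_1(M;\F_\ell)/\langle[J]\rangle$, so in both cases $\dim H_1(M';\F_\ell)\le r-1$. Hence $H_1(M';\Z)$ can be generated by $r-1$ elements, and we conclude by induction.

Suppose that $r=1$. Then $\dim H_1(X;\F_\ell)\le 1$ for all $\ell$, and $b_1(X)\ge 1$, so $H_1(X;\Z)\cong\Z$. The map $H_1(\partial X;\Z)\to H_1(X;\Z)$ is onto, since its cokernel is $H_1(M;\Z)/\langle[J]\rangle=0$. A preimage of a generator is primitive, and filling $X$ along it gives a homology sphere.
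\end{proof}

The second lemma is the Rolfsen twist, performed along a possibly knotted component.

\begin{lem}[Twist]\label{lem:twist}
Let $(\Sigma,L)$ be a presentation of $M$, let $L_i$ be a component and let $t\in\Z$. Then $M$ has a presentation $(\Sigma',L')$ with $\rho(\Sigma')=\rho(\Sigma)+t\Arf(L_i)$ and with coefficients
$$\frac{p_i'}{q_i'}=\frac{p_i}{q_i-tp_i},\qquad \frac{p_j'}{q_j'}=\frac{p_j-tq_jl_{ij}^2}{q_j}\quad(j\ne i).$$
\end{lem}

\begin{proof}
Let $\Sigma'$ be the $1/t$-surgery on $L_i$, and replace $L_i$ by the core of the new solid torus. The link exterior and the surgery slopes are unchanged. The new meridian of the $i$th component is $\mu_i+t\lambda_i$, and its longitude is still $\lambda_i$. For $j\ne i$, the meridian is unchanged and the new longitude is $\lambda_j+tl_{ij}^2\mu_j$. This gives the coefficients. The formula for $\rho$ is Casson's surgery formula modulo $2$.
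\end{proof}

\subsection{End of the proof}

\emph{Assertion (1).} The lower bound holds because $Y_n$-equivalence preserves homology. For the upper bound, take a presentation with $r$ components, using Lemma~\ref{lem:rank} if $r\ge1$ and the empty link in $M$ if $r=0$. Add a split unknot with coefficient $1/1$. The result is a presentation of $M$ to which Proposition~\ref{prop:main} applies.
\medskip

The other two assertions will follow from this claim:
\begin{itemize}
\item[$(\ast)$] If $r\ge 2$ and $M$ has an $r$-component presentation with $\rho(\Sigma)=0$, then $S_D^{(n)}(M)=r$ for all $n$.
\end{itemize}
To prove $(\ast)$ we may assume that $q_2\ne 0$, after a twist along $L_2$ with $t=2$ if necessary. Since $p_1$ and $q_1$ are coprime, a prime $\ell$ divides $q_1-tp_1$ for at most one class of $t$ modulo $\ell$. We can therefore choose $t\equiv q_1+1 \pmod 2$ such that no odd prime factor of $q_2$ divides $q_1-tp_1$. Twist along $L_1$ with this value of $t$.
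\begin{itemize}
\item If $q_1$ is odd, then $t$ is even, so $q'_1$ is odd and $\rho(\Sigma')=0$.
\item If $q_1$ is even, then $t$ and $p_1$ are odd, so $p'_1q'_1$ is odd.
\end{itemize}
In both cases $\gcd(q'_1,q'_2)=1$, and Proposition~\ref{prop:main} applies. This proves $(\ast)$.
\medskip

\emph{Assertion (2).} If $S_D^{(2)}(M)=r+1$, the result follows from (1) and monotonicity. Otherwise $M$ is $Y_2$-equivalent to a Dehn surgery on an $r$-component link in $S^3$. By Lemma~\ref{lem:transfer}\,(2), $M$ then has an $r$-component presentation with $\Sigma\Y{2}S^3$, and $(\ast)$ applies.
\medskip

\emph{Assertion (3).} Take any presentation with $r$ components. By hypothesis, the corresponding presentation matrix of $H_1(M;\Z)$ is nonzero modulo $2$. If some $p_i$ is odd, then a twist along $L_i$ with $t\in\{0,1\}$ makes $p_iq_i$ odd. Otherwise all the $p_i$ are even, all the $q_i$ are odd, and some $l_{ij}$ is odd. A twist along $L_i$ with $t=1$ then makes $p_jq_j$ odd. In either case we conclude by Remark~\ref{rem:odd} and $(\ast)$. This completes the proof of Theorem~\ref{thm:dehn}.

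\section{The integral case: proof of Theorem \ref{thm:integral}}\label{sec:integral}

We use three properties of the Kirby--Siebenmann invariant $\ks\in\Z/2$; see \cite[Ch.~9 and 10]{FQ}. It is unchanged by attaching a smooth cobordism to the boundary. Every homology sphere $\Sigma$ bounds a contractible topological $4$-manifold, which has $\ks=\rho(\Sigma)$. Finally, if $V$ is a compact spin topological $4$-manifold with spin boundary $(M,s)$, then
\begin{equation}\label{eq:ks}
R(M,s)\equiv\sigma(V)+8\ks(V)\pmod{16},
\end{equation}
where $\sigma$ denotes the signature.

We also need Massuyeau's spin refinement of Lemma~\ref{lem:basic}\,(2). If $G$ is a forest of $Y_1$-trees in $N$, each spin structure $s$ on $N$ determines a unique spin structure $s_G$ on $N_G$ that agrees with $s$ outside a neighborhood of $G$.

\begin{fact}\label{fact:spin} \cite{MasSpin}
Suppose that two closed spin $3$-manifolds $(N,s)$ and $(M,s')$ have the same first Betti number, isomorphic linking forms and the same Rokhlin invariant modulo $8$. Then $(M,s')\cong(N_G,s_G)$ for some forest $G$ of $Y_1$-trees.
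\end{fact}

The implication (1)$\Rightarrow$(2) is trivial.

Assume (2). By Lemma~\ref{lem:transfer}\,(2), $M$ has a presentation $(\Sigma,L)$ with linking matrix $A$ and $\rho(\Sigma)=0$. Attaching $2$-handles along $L$ to a contractible $4$-manifold bounded by $\Sigma$ gives a manifold as in (3).

Assume (3), and call the $4$-manifold $V$. Choose any framed link $L\subset S^3$ with linking matrix $A$, and set $N=S^3_L$. Both $M$ and $N$ bound simply connected $4$-manifolds with intersection form $A$, so they have isomorphic first homology groups and linking forms. By Lemmas~\ref{lem:basic}\,(2) and \ref{lem:transfer}\,(2), $M$ has a presentation with linking matrix $A$. If some diagonal entry of $A$ is odd, Proposition~\ref{prop:main} gives (1).

Suppose now that $A$ is even. Then $V$ and the trace of the surgery on $L$ are spin, and they induce spin structures $s'$ on $M$ and $s$ on $N$. By (\ref{eq:ks}),
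$$R(M,s')\equiv\sigma(A)\equiv R(N,s)\pmod{16}.$$
Take $G$ as in Fact~\ref{fact:spin}, isotope it into the exterior $X$ of $L$, and set $\Sigma=S^3_G$. Then $(\Sigma,L)$ is a presentation of $M$ with linking matrix $A$.

The trace of this surgery is a spin cobordism from $\Sigma$ to $M$, of signature $\sigma(A)$. The spin structure that it induces on $M$ is $s_G=s'$. Indeed, both agree on $X\setminus G$ with the spin structure of $S^3$, and $H_1(X\setminus G;\Z)$ surjects onto $H_1(M;\Z)$. Hence
$$R(M,s')\equiv 8\rho(\Sigma)+\sigma(A)\pmod{16}.$$
It follows that $\rho(\Sigma)=0$, and Proposition~\ref{prop:main} again gives (1).

\section{The cyclic case: proof of Theorem \ref{thm:cyclic}}\label{sec:cyclic}

For a single component with coefficient $p/q$, Lemma~\ref{lem:key} only realizes the subgroup $q\cS_k$. We show that for $p/q=24/5$ this restriction cannot be removed. The obstruction is a quantum invariant which is a $5$-adic limit of finite type invariants.

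\subsection{The $SO(3)$ invariant and the Ohtsuki series}

Let $\zeta=e^{2\pi i/5}$. Denote by $\tau(N)\in\Z[\zeta]$ the quantum $SO(3)$ invariant at $\zeta$ of a rational homology sphere $N$, normalized by $\tau(S^3)=1$ \cite{KM,Le}. It is multiplicative under connected sum.

Denote by $\sum_{j\ge0}\lambda_j(N)(t-1)^j$ the Ohtsuki series of $N$. The following is due to Rozansky \cite{Rozansky}; see also \cite[Cor.~0.3]{Le}.

\begin{fact}\label{fact:padic}
Suppose that $d=|H_1(N;\Z)|$ is prime to $5$. Then each $\lambda_j(N)$ lies in $\Z[\frac1{2d}]$, and in the $5$-adic ring $\Z_5[\zeta]$ we have
$$\tau(N)=\Big(\frac d5\Big)\sum_{j\ge 0}\lambda_j(N)(\zeta-1)^j.$$
\end{fact}

The coefficient $\lambda_j$ is determined by $d$ and by the part of degree $\le j$ of the LMO invariant \cite{OhtsukiLMO}. That part is of finite type of degree $\le 2j$ \cite{MasLMO}. Hence $\lambda_j$ is a $Y_{2j+1}$-equivalence invariant. Likewise the Casson--Walker invariant $\lambda_{CW}$ is a $Y_3$-equivalence invariant. In Casson's normalization it satisfies \cite{BL,Walker}
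\begin{equation}\label{eq:cw}
\lambda_{CW}(S^3_{p/q}(K))=\lambda_{CW}(S^3_{p/q}(U))+\frac qp\,a_2(K),
\end{equation}
where $U$ is the unknot and $a_2(K)\in\Z$ is the coefficient of $z^2$ in the Conway polynomial.

\begin{lem}\label{lem:dense}
For every $k$ there is a homology sphere $\Sigma\Y{k}S^3$ with $|\tau(\Sigma)|<1$.
\end{lem}

\begin{proof}
Take the genus $3$ Heegaard splitting of $S^3$, and let $S^3_f$ be obtained by composing the gluing map with a mapping class $f$. The $SO(3)$ theory gives a projective unitary representation $\pi$ of the mapping class group on a space $W$ of dimension $\ge 2$. It also gives nonzero vectors $v,v'\in W$ such that $|\tau(S^3_f)|=|\langle\pi(f)v,v'\rangle|$. By Larsen and Wang \cite{LW}, the image of $\pi$ is dense in $PU(W)$.

The Torelli group $\mathcal I$ contains the Dehn twist along an essential separating curve, which acts with two distinct eigenvalues. The closure of $\pi(\mathcal I)$ is therefore a nontrivial normal subgroup of the simple group $PU(W)$, so it is the whole group. Since $PU(W)$ is perfect, every term $\Gamma_k\mathcal I$ of the lower central series also has dense image. Choose $f\in\Gamma_k\mathcal I$ with $|\langle\pi(f)v,v'\rangle|<1$. Regluing by an element of $\Gamma_k\mathcal I$ preserves the $Y_k$-equivalence class \cite{Habiro,MasSurvey}, so we may take $\Sigma=S^3_f$.
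\end{proof}

\subsection{The slope $24/5$}

Let $M_0$ be the $24/5$-surgery on a trefoil. Recall that a trefoil has $a_2=1$.

\begin{lem}\label{lem:slope}
If $N$ is a Dehn surgery on a knot in $S^3$ and $N\Y{3}M_0$, then $|\tau(N)|=1$.
\end{lem}

\begin{proof}
Since $H_1(N;\Z)=\Z/24$, we have $N\cong S^3_{24/q}(K)$ for some knot $K$ and some integer $q$. The linking forms of $N$ and $M_0$ are isomorphic, and every unit of $\Z/24$ has square $1$, so $q\equiv 5\pmod{24}$. Thus $S^3_{24/q}(U)\cong S^3_{24/5}(U)$, and (\ref{eq:cw}) gives $q\,a_2(K)=5$. The only divisor of $5$ congruent to $5$ modulo $24$ is $q=5$.

As $24/5=5-1/5$, the manifold $N$ is the integral surgery on the link formed by $K$ and a meridian, both with framing $5$. The same link with framings $(0,0)$ gives $S^3$.

Recall that for a framed link $L$ whose linking matrix is nondegenerate, with $b_+$ positive and $b_-$ negative eigenvalues, we have
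$$\tau(S^3_L)=c^{-b_+}\,\bar c^{\,-b_-}\langle L\rangle .$$
Here $c\ne0$ is a constant, and $\langle L\rangle$ is a fixed linear combination of colored Jones polynomials of $L$ at $\zeta$, whose colors are odd-dimensional representations. Adding $1$ to the framing of a component of color $2a+1$ multiplies the corresponding term by $\zeta^{a(a+1)}$. So $\langle L\rangle$ depends only on the framings modulo $5$. The two linking matrices above are nondegenerate, and therefore $|\tau(N)|=|\tau(S^3)|=1$.
\end{proof}

\subsection{End of the proof}

We may assume that $k\ge 3$. Let $\Sigma$ be given by Lemma~\ref{lem:dense}, and set $M=M_0\#\Sigma$. Then $M\Y{k}M_0$, so $S_D^{(k)}(M)=1$.

By Lemma~\ref{lem:slope} we have $|\tau(M)|=|\tau(M_0)|\,|\tau(\Sigma)|<1$. Hence there is an integer $j\ge 2$ such that
\begin{equation}\label{eq:notone}
\tau(M)\,\overline{\tau(M)}\not\equiv 1\pmod{(\zeta-1)^j}\quad\text{in }\Z_5[\zeta].
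\end{equation}
Let $n\ge 2j$ and let $N\Y{n}M$. Then $\lambda_i(N)=\lambda_i(M)$ for $i<j$, so Fact~\ref{fact:padic} gives $\tau(N)\equiv\tau(M)$ modulo $(\zeta-1)^j$. This ideal is stable under conjugation, so (\ref{eq:notone}) implies $|\tau(N)|\ne1$. Since $N\Y{3}M_0$, Lemma~\ref{lem:slope} shows that $N$ is not a Dehn surgery on a knot. Thus $S_D^{(n)}(M)\ge 2$, and equality holds by Theorem~\ref{thm:dehn}\,(1).

\appendix
\section{Proof of Lemma \ref{lem:key}}\label{sec:A}

The \emph{linking matrix} of a $Y_k$-tree in a homology sphere is the symmetric matrix $B=(b_{ij})$ of linking numbers of its $k+2$ oriented leaves, with the framings on the diagonal. For any shape, every symmetric integer matrix of size $k+2$ occurs in $S^3$. Indeed, one can embed the leaves as any framed link, and then add the nodes and edges.

The first lemma is a form of the known homological description of surgery in the graded groups \cite{GGP,AL}. We include a proof of the integral statement that we need.

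\begin{lem}\label{lem:phi}
Let $T$ be a $Y_k$-tree in a homology sphere $\Sigma$, with shape $F$ and linking matrix $B$.
\begin{enumerate}
\item The element $[\Sigma_T]-[\Sigma]$ lies in $\cS_k$ and depends only on $F$ and $B$. We denote it by $\Phi_F(B)$.
\item If the entries of $B$ outside the $i$th row and column are fixed, then $\Phi_F(B)$ is an additive function of the $i$th row.
\item The elements $\Phi_F(B)$, for all $F$ of degree $k$ and all $B$, generate $\cS_k$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Fix a tree $T_0$ in $S^3$ with shape $F$ and linking matrix $B$. The exteriors $E$ of $T$ and $E_0$ of $T_0$ are homology handlebodies, and both boundaries are identified with $\partial H_F$. Let $\alpha_i\subset\partial H_F$ be a meridian of the $i$th leaf, and let $\beta_i\subset F\times\{1\}$ be its core. For both $E$ and $E_0$, the kernel of the map induced on $H_1$ by the inclusion of the boundary is spanned by the classes $\beta_i-\sum_jb_{ij}\alpha_j$.

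Two homology handlebodies with the same boundary and the same kernel are related, relative to the boundary, by surgery along a forest of $Y_1$-trees \cite[\S~4.2]{AL}. So there is such a forest $G\subset E_0$ with $\Sigma\cong S^3_G$ and $\Sigma_T\cong S^3_{G\cup T_0}$. By Lemma~\ref{lem:calculus}\,(2), we can move $G$ and $T_0$ into disjoint balls up to $Y_{k+1}$-equivalence. Hence $[\Sigma_T]=[\Sigma]+[S^3_{T_0}]$.

(2) Let $B'$ and $B''$ agree outside the $i$th row and column. Split the $i$th leaf of $F$, and embed the resulting surface in $S^3$ so that $T'$ and $T''$ have linking matrices $B'$ and $B''$, and the curves around the two holes have linking number $0$. The $i$th row of the linking matrix of $T$ is then the sum of the $i$th rows of $B'$ and $B''$. Lemma~\ref{lem:calculus}\,(3) and (2) give $[S^3_T]=[S^3_{T'}]+[S^3_{T''}]$.

(3) By Lemma~\ref{lem:basic}\,(1), every element of $\cS_k$ is $[S^3_G]$ for a forest $G$ of trees of degree $\ge k$. Trees of degree $>k$ can be discarded. Perform the remaining surgeries one at a time and apply (1).
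\end{proof}

Let $p$, $q$ and $k$ be as in Lemma~\ref{lem:key}. Call $B$ \emph{adapted} if, for some $i$, we have $b_{ii}=pq$ and $b_{ij}\in q\Z$ for all $j\ne i$.

\begin{lem}\label{lem:adapted}
Every element of $q\cS_k$ is a finite sum of elements $\Phi_F(B)$ with $B$ adapted.
\end{lem}

\begin{proof}
Let $e_1,\dots,e_{k+2}$ be the standard basis of $\Z^{k+2}$. By Lemma~\ref{lem:phi}\,(2) and (3), it suffices to treat $cq\,\Phi_F(B)$, where $c\in\Z$ and the first row of $B$ is some $e_j$.

Suppose that $j\ne1$. For $v\in\Z^{k+2}$, let $B_v$ be obtained from $B$ by replacing the $j$th row and column by $v$. The first row of $B_v$ is $v_1e_j$, so $\Phi_F(B_v)=0$ whenever $v_1=0$. The map $v\mapsto\Phi_F(B_v)$ is additive, and the $j$th row of $B$ has first entry $1$. Therefore
$$\Phi_F(B_v)=v_1\,\Phi_F(B)\quad\text{for all }v.$$
For $v=cq\,e_1+pq\,e_j$, the matrix $B_v$ is adapted and has the required value.

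Suppose that $j=1$. Then $B$ is realized by a tree in $S^3$ whose first leaf is a $1$-framed unknot, bounding a disk whose interior misses the tree. If $k\ge 2$, then $\Phi_F(B)=0$ by Lemma~\ref{lem:calculus}\,(1). If $k=1$, then $\cS_1=\Z/2$ and $pq$ is odd, so $cq\,\Phi_F(B)$ is either $0$ or $pq\,\Phi_F(B)$. The latter is the value of $\Phi_F$ on the adapted matrix obtained from $B$ by setting $b_{11}=pq$.
\end{proof}

It remains to realize adapted matrices by trees that become trivial in $M$.

\begin{lem}\label{lem:realize}
Let $(\Sigma,L)$ be a presentation of $M$ in which $L_1$ has coefficient $p/q$. For any shape $F$ and any adapted matrix $B$, there is a tree $T$ of shape $F$ in the exterior $X$ of $L$, with linking matrix $B$ in $\Sigma$, such that $M_T\cong M$.
\end{lem}

\begin{proof}
Let $i$ be such that $b_{ii}=pq$ and $b_{ij}=qc_j$ for $j\ne i$, with $c_j\in\Z$. Let $Q\subset \Sigma$ be the solid torus formed by the tubular neighborhood of $L_1$ and a collar of its boundary in $X$. Let $a\subset\partial Q$ be a simple closed curve in the class $p\mu_1+q\lambda_1$. As the $i$th leaf, take an annular neighborhood of $a$ in $\partial Q$. Its framing in $\Sigma$ is $pq$.

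For $j\ne i$, choose disjoint oriented knots $a_j\subset X\setminus Q$ such that $a_j$ has linking number $c_j$ with $L_1$. Since $a$ is homologous to $qL_1$ in $Q$, the linking number of $a_j$ with $a$ is $b_{ij}$. By adding clasps between the $a_j$ inside $X\setminus Q$, and choosing their framings, we realize the other entries of $B$. Take these framed knots as the remaining leaves. Then embed the nodes and edges in $X\setminus Q$, except for the arc along which an edge is attached to the $i$th leaf. This defines $T$.

In $M$, the torus $\partial Q$ bounds a solid torus with meridian $a$, whose interior misses $T$. So $a$ bounds a meridian disk whose interior misses $T$, and this disk induces the same framing as $\partial Q$. The $i$th leaf is therefore trivial in $M$, and $M_T\cong M$ by Lemma~\ref{lem:calculus}\,(1).
\end{proof}

We can now prove Lemma~\ref{lem:key}. Use Lemma~\ref{lem:adapted} to write
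$$qx=\Phi_{F_1}(B_1)+\dots+\Phi_{F_s}(B_s)$$
with each matrix adapted. Let $T$ be the tree given by Lemma~\ref{lem:realize} for $(F_1,B_1)$. Then $(\Sigma_T,L)$ is a presentation of $M_T\cong M$. It is similar to $(\Sigma,L)$ by Lemma~\ref{lem:basic}\,(3), and $[\Sigma_T]=[\Sigma]+\Phi_{F_1}(B_1)$ by Lemma~\ref{lem:phi}\,(1). Repeating this step in the new presentation for each remaining term gives the result.

\end{document}
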